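\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\T{{\mathcal T}}
\def\Zb{\overline{Z}}
\def\osc{\mathrm{osc}}
\def\dK{d_{\mathrm{Kol}}}
\def\dTV{d_{\mathrm{TV}}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An invariance principle for stochastic series\\ beyond logarithmic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the law of a multilinear polynomial $F$ of degree $N$ in independent
random variables with its law under Gaussian inputs. The known estimates rely on
influences and become trivial when $N$ exceeds the logarithm of the number of
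variables. We replace the influences by the Lyapunov ratio of the gradient,
$L=\sum_i|\partial_iF|^3/|\nabla F|^3$. If $\Lambda$ is the largest expectation of
$L$ along an interpolation between the two noises, the Kolmogorov distance is at
most $CN^{12}\Lambda^{1/4}$. Under the Doeblin condition the total variation
distance is bounded by a power of $N$ times $\Lambda^{\theta}$, for any
$\theta<1/4$. Neither non degeneracy nor a Gaussian limit is assumed. We also prove
that the exponent $1/4$ is optimal, that a power of $N$ is necessary, and that the
interpolation cannot be replaced by its endpoints.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the invariance principle for finite stochastic series
\begin{equation}\label{I1}
F(Z)=S_N(c,Z)=\sum_{m=0}^N\ \sum_{\alpha_1<\dots<\alpha_m}c(\alpha)Z_{\alpha_1}\cdots Z_{\alpha_m}
\end{equation}
whose degree $N$ is large. Here $Z=(Z_1,\dots,Z_n)$ has independent centred
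coordinates of unit variance and $M_3=\max_i\E|Z_i|^3$ is finite. The question is
when the law of $F(Z)$ is close to that of $F(\Zb)$, where $\Zb$ is a standard
Gaussian vector.

The classical answer involves the influences. Suppose that $F(Z)$ has variance one
and set $\tau=\max_i\E|\partial_iF(Z)|^2$. After the work of Rotar' \cite{R} and de
Jong \cite{dJ}, Mossel, O'Donnell and Oleszkiewicz \cite{MOO} proved that
\begin{equation}\label{I2}
\dK(F(Z),F(\Zb))\le C(M_3)\,N\,\tau^{1/(6N+2)}.
\end{equation}
For the total variation distance one adds the Doeblin condition: there are
$\rho,\varepsilon>0$ and $z_i\in\R$ such that, $\lambda$ being the Lebesgue measure,
\begin{equation}\label{I3}
\P(Z_i\in A)\ge\varepsilon\lambda(A)\quad\mbox{for every Borel set }A\subset[z_i-\rho,z_i+\rho].
\end{equation}
Under this condition Nourdin and Poly \cite{NPy} obtained convergence for fixed
$N$, and Bally and Caramellino \cite{BC1} gave an estimate of the error. The
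exponents in \cite{BC1} do not depend on $N$. But the estimate contains fourth
cumulants, which confines it to Gaussian limits, and its constant grows like a power
of $N!$. Estimates for general limits were given in \cite{BC2} and improved by Kosov
and Zhukova \cite{KZ}; as in (\ref{I2}), their exponent is of order $1/N$. For
Rademacher variables and fixed degree, Kane \cite{K3} obtained an exponent
independent of $N$ under a different notion of regularity.

Since $\tau\ge1/n$, these estimates are trivial once $N$ is a large multiple of
$\log n$. This is not a defect of the proofs. Huang, Austern and Orbanz \cite{HAO},
who ask when universality may fail, construct polynomials of even degree $N$ with
small influences for which the error is at least of order $n^{-1/(6N)}$.

We show that the logarithmic restriction disappears if the influences are measured
relatively to the gradient at the same point. We set
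\begin{equation}\label{I4}
L(x)=\frac{\sum_i|\partial_iF(x)|^3}{\big(\sum_i|\partial_iF(x)|^2\big)^{3/2}}.
\end{equation}
For $N=1$ this is the Lyapunov ratio of the Berry--Esseen theorem. In general it is
small when the unit normal to the level set of $F$ at $x$ is spread over many
coordinates. We denote by $\Lambda$ the largest expectation of $L$ over a family of
product laws which joins $Z$ to $\Zb$, see (\ref{N2}). In Theorem \ref{Kol} we prove
that, with a universal constant $C$,
\begin{equation}\label{I5}
\dK(F(Z),F(\Zb))\le C\,N^{12}(M_3\Lambda)^{1/4}.
\end{equation}
Our main result is Theorem \ref{TV}: under (\ref{I3}), for every integer $k\ge1$,
\begin{equation}\label{I6}
\dTV(F(Z),F(\Zb))\le C(k,\rho,\varepsilon)\,N^{5k+30}(M_3\Lambda)^{k/(4k+6)}.
\end{equation}
So the constants are polynomial in the degree, the exponents do not depend on it,
and the limit law is arbitrary. The variance of $F$ plays no role. This matters,
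because for large $N$ the typical size of $F(Z)$ may be exponentially smaller than
its $L^2$ norm. Read backwards, (\ref{I5}) says that universality can only fail if
the gradient localizes somewhere along the interpolation.

For fixed $N$, low influences imply that $\Lambda$ is small (Remark \ref{low}), so
the classical convergence theorems are included. For large $N$ we give three
applications in total variation, in which $\Lambda$ no longer appears. The first
concerns every multilinear polynomial in independent normalized sums of $m$
variables, up to a degree which is a power of $m$, whatever the number of sums. The
second concerns every symmetric multilinear polynomial, and the rectangular
permanents, up to a degree which is a power of $n$. The third is a fourth moment
theorem with a polynomial constant.

We also discuss optimality. The right hand side of (\ref{I5}) or (\ref{I6}) cannot
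be made smaller than a constant times $(N^3\Lambda)^{1/4}$ (Theorem \ref{opt}). Thus
the exponent $1/4$ is the best one in Kolmogorov distance and is the supremum of the
possible exponents in total variation. Moreover the invariance principle may fail
although $\E L(Z)$ and $\E L(\Zb)$ are both exponentially small (Proposition
\ref{ends}), so the intermediate laws are needed. We do not determine the best power
of $N$ in (\ref{I5}), which lies between $3/4$ and $12$.

The proof attaches to the point $Z$ a random window of fixed dimension, on which $F$
is a trigonometric polynomial $f$. We run the Lindeberg method on $f$, with test
functions which are smooth at the scale of the oscillation of $f$. This oscillation
controls the gradient of $F$ throughout the window, and, the dimension being fixed,
the classical polynomial inequalities cost only powers of $N$. Hypercontractivity
and the Carbery--Wright inequality \cite{CW}, which are responsible for the
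exponential losses, are not used in the proof of (\ref{I5}) and (\ref{I6}). Several
ingredients come from elsewhere. The study of a Gaussian polynomial along random
circles, and its comparison with its own derivative, are due to Kane \cite{K1,K2}.
The insertion of a scale-free cut-off in a replacement argument, so that the bad
event is paid for only once, comes from work on pseudorandom generators in Gaussian
space \cite{K1,OST,KM}. The splitting of the noise is the one of \cite{NPy,BC1},
but we use it with rotations instead of a Malliavin calculus.

Section \ref{sN} contains the notation and Section \ref{sS} the construction of the
window. The Lindeberg estimate is proved in Section \ref{sL}, and the regularization
and non degeneracy estimates in Section \ref{sR}. The main results and their
applications are in Section \ref{sM}, the lower bounds in Section \ref{sO}. The
facts on trigonometric polynomials are collected in Appendix \ref{sA}.

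\section{Notations}\label{sN}

\begin{itemize}
\item[$\blacksquare$] $F:\R^n\to\R$ is a non constant polynomial of degree at most
$N$ which is affine in each variable. We write $|\cdot|$ for the Euclidean norm of a
vector and for the Hilbert--Schmidt norm of a matrix. The ratio $L$ is defined by
(\ref{I4}) where $\nabla F\ne0$. With $\theta=\nabla F/|\nabla F|$ one has
\begin{equation}\label{N1}
L\le\max_i|\theta_i|\le1,\qquad L\le\Big(\sum_i\theta_i^4\Big)^{1/2}.
\end{equation}

\item[$\blacksquare$] The $Z_i$ are independent, not necessarily identically
distributed, with $\E Z_i=0$, $\E Z_i^2=1$ and $\E|Z_i|^3\le M_3$. The vectors
$\Zb,\Zb'$ are independent standard Gaussian vectors, independent of $Z$, and $G$ is
a standard normal variable.

\item[$\blacksquare$] For $t\in[0,1]$, $Z^t$ is obtained from $Z$ by replacing each
$Z_i$ by $\Zb_i$, independently and with probability $t$. For $0<\sigma\le\pi/2$ we
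set
\begin{equation}\label{N2}
Z^{t,a}=\cos a\,Z^t+\sin a\,\Zb',\qquad
\Lambda_\sigma=\sup_{0\le t\le1,\ \sigma\le a\le\pi/2}\E L(Z^{t,a}),\qquad
\Lambda=\sup_{\sigma}\Lambda_\sigma .
\end{equation}
For $a>0$ the vector $Z^{t,a}$ has a density, so $\nabla F(Z^{t,a})\neq0$ almost
surely. Its coordinates are independent, centred and of unit variance.

\item[$\blacksquare$] $\dK(X,Y)=\sup_x|\P(X\le x)-\P(Y\le x)|$ and
$\dTV(X,Y)=\sup|\E\phi(X)-\E\phi(Y)|$, the supremum being over the Borel functions
with $|\phi|\le1$.

\item[$\blacksquare$] We fix an integer $k\ge0$. If $k=0$ no further hypothesis is
made. If $k\ge1$ we assume (\ref{I3}). The constants $C,c_0,C_0,\dots$ are positive
and depend only on $k$ and, when $k\ge1$, on $\rho$ and $\varepsilon$. The value of
$C$ may change from line to line.
\end{itemize}

\section{A splitting method based on rotations}\label{sS}

\subsection{The splitting procedure}

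Suppose that $k\ge1$ and let $\Upsilon_i$ be uniform in the unit ball of
$\R^{k+1}$. For a unit vector $e$, the law of $z_i+\rho\<\Upsilon_i,e\>$ does not
depend on $e$, is carried by $[z_i-\rho,z_i+\rho]$ and has a bounded density. By
(\ref{I3}) there is $p=p(k,\rho,\varepsilon)\in(0,1)$ such that the law of $Z_i$ is
$p$ times this law plus $(1-p)$ times a probability $\nu_i$. We take $\chi_i$
Bernoulli of parameter $p$ and $U_i'$ of law $\nu_i$, all variables being
independent, and we set
\[
U_i=\chi_iz_i+(1-\chi_i)U_i',\qquad A_i=\chi_i\rho\Upsilon_i,\qquad \xi_i=(U_i,A_i).
\]
Then $U_i+\<A_i,e\>$ has the law of $Z_i$ for every unit vector $e$. The vector
$\xi_i$ is centred and has uncorrelated coordinates. Those of $A_i$ have variance
$v=p\rho^2/(k+3)$, and $U_i$ has variance $1-v$. If $k=0$ we simply take $U_i=Z_i$,
$A_i=0$ and $v=0$.

Let $\mu_i$ be the law of $\xi_i$ and $\gamma_i$ the centred Gaussian law with the
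same covariance. We write $\P_t,\E_t$ when the $\xi_i$ are independent with laws
$(1-t)\mu_i+t\gamma_i$. Under $\P_t$ the following two properties hold. For every
unit vector $e$, the vector $(U_i+\<A_i,e\>)_i$ has the law of $Z^t$. The law of
$(\xi_i)_i$ is unchanged if the same rotation is applied to all the $A_i$.

\subsection{The local polynomial}

We fix $r\in(0,1/2]$ and consider the window
\[
\Pi=[-r,r]^k\times[0,r]\times[0,2\pi]^4,\qquad \omega=(u,a,w)\in\Pi,
\]
with its normalized Lebesgue measure $d\omega$. Let $e(u)$ be the unit vector of
$\R^{k+1}$ with coordinates $e_0(u)=\prod_{l}\cos u_l$ and
$e_j(u)=\sin u_j\prod_{l>j}\cos u_l$, $1\le j\le k$. The vectors
$e(0),\partial_1e(0),\dots,\partial_ke(0)$ form the canonical basis. For
$\zeta=(U,A)$ we write $\zeta(u)=U+\<A,e(u)\>$.

Let $V_1,\dots,V_4,V_1',\dots,V_4'$ be standard Gaussian vectors of $\R^n$,
independent of each other and of everything else. We define
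\begin{equation}\label{S1}
Y(w)=\frac12\sum_{j=1}^4(V_j\cos w_j+V_j'\sin w_j),\quad
y_i(\omega)=\cos a\,\xi_i(u)+\sin a\,Y_i(w),\quad f(\omega)=F(y(\omega)).
\end{equation}
For fixed $w$, the five vectors $Y(w)$, $2\partial_1Y(w),\dots,2\partial_4Y(w)$ are
independent and standard Gaussian. Under $\P_t$, $y(\omega)$ has the law of
$Z^{t,a}$ and $f(0)$ has the law of $F(Z^t)$.

The random function $f$ belongs to the space $\T$ of the real trigonometric
polynomials of degree at most $N$ in each of the $k+5$ variables. For $g\in\T$ we
set
\[
\|g\|=\sup_\Pi|g|,\qquad \osc(g)=\Big(\int_\Pi|g-g(0)|^2d\omega\Big)^{1/2}.
\]
Notice that $\osc$ is a Euclidean seminorm and that $\osc(g)\le\|g-g(0)\|\le2\|g\|$.

\begin{lemma}\label{Nik}
There is $c_0\in(0,1/3]$ such that, with
\begin{equation}\label{S2}
\sigma=c_0\,rN^{-2}\qquad\mbox{and}\qquad\Pi'=\Pi\cap\{a\ge\sigma\},
\end{equation}
for every $g\in\T$ the set $\{\omega\in\Pi':|g(\omega)|\ge\|g\|/2\}$ has measure at
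least $C^{-1}N^{-(2k+6)}$. Moreover
\begin{gather}
\|g\|^3\le CN^{2k+6}\int_{\Pi'}|g|^3d\omega,\label{S3}\\
\sup_\Pi|\nabla_wg|\le CN^{k+4}\osc(g),\qquad r|\nabla_ug(0)|\le CN^2\|g\|.\label{S4}
\end{gather}
\end{lemma}

\textbf{Proof.} By (\ref{A1}), the derivatives of $g$ with respect to $u_j$ and $a$
are bounded on $\Pi$ by $8N^2\|g\|/r$, and those with respect to $w_j$ by $N\|g\|$.
This gives the second inequality in (\ref{S4}). Take a point of $\Pi$ where
$|g|=\|g\|$. If $c_0$ is small, then $|g|\ge\|g\|/2$ at every point of $\Pi$ which
differs from it by at most $2\sigma$ in the variables $u_j,a$ and by at most $c_0/N$
in the variables $w_j$. The part of this box which lies in $\Pi'$ has measure at
least $C^{-1}N^{-2(k+1)-4}$. This proves the first assertion, hence (\ref{S3}).
Applied to $g-g(0)$, it also gives $\|g-g(0)\|\le CN^{k+3}\osc(g)$. Since
$|\nabla_wg|\le2N\|g-g(0)\|$, the first inequality in (\ref{S4}) follows. $\square$

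\medskip

From now on $\sigma$ is given by (\ref{S2}).

\section{Invariance for smooth functionals}\label{sL}

We first show that the oscillation of $f$ controls the partial derivatives of $F$
on the window. We set
\[
J_i=N^{2k+6}\int_{\Pi'}|\partial_iF(y(\omega))|^3d\omega .
\]

\begin{lemma}\label{key}
For every $t\in[0,1]$ one has $\osc(f)>0$, $\P_t$-almost surely, and
\[
\E_t\Big(\frac{\sum_iJ_i}{\osc(f)^3}\Big)\le CN^{5k+24}r^{-3}\Lambda_\sigma .
\]
\end{lemma}

\textbf{Proof.} We fix $\omega\in\Pi'$. One has
$\partial_{w_j}f(\omega)=\sin a\,\<\nabla F(y(\omega)),\partial_jY(w)\>$, and the
vectors $\partial_jY(w)$ are independent of $y(\omega)$. Therefore
\[
|\nabla_wf(\omega)|=\tfrac12\sin a\,|\nabla F(y(\omega))|\,R(\omega),
\]
where $R(\omega)$ is independent of $y(\omega)$ and is distributed as the norm of a
standard Gaussian vector of $\R^4$. In particular $f$ is almost surely non constant,
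and $\E R(\omega)^{-3}$ is a finite universal constant. By (\ref{S4}) and
$a\ge\sigma$,
\[
|\nabla F(y(\omega))|\le CN^{k+6}\,\frac{\osc(f)}{r\,R(\omega)}.
\]
Since $\sum_i|\partial_iF|^3=L|\nabla F|^3$, we obtain
\[
\E_t\Big(\frac{\sum_i|\partial_iF(y(\omega))|^3}{\osc(f)^3}\Big)
\le\frac{CN^{3k+18}}{r^3}\,\E_t\big(L(y(\omega))R(\omega)^{-3}\big)
\le\frac{CN^{3k+18}}{r^3}\,\Lambda_\sigma .
\]
It remains to integrate over $\Pi'$. $\square$

\medskip

Let $B\ge1$. We say that a Borel function $H:\T\to[-1,1]$ is \emph{$B$-regular} if
it is of class $C^3$ on $\{\osc>0\}$ and satisfies there
\begin{equation}\label{L1}
|D^jH(g)[h,\dots,h]|\le\Big(\frac{B\|h\|}{\osc(g)}\Big)^j,\qquad j=1,2,3,\quad h\in\T.
\end{equation}

\begin{theorem}\label{smooth}
If $H$ is $B$-regular then
\[
|\E_0H(f)-\E_1H(f)|\le CM_3B^3N^{5k+24}r^{-3}\Lambda_\sigma .
\]
\end{theorem}

\textbf{Proof.} \textbf{Step 1.} Suppose that $\osc(g)>0$ and put
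$\alpha=B\|h\|/\osc(g)$. We claim that
\begin{equation}\label{L2}
\big|H(g+h)-H(g)-DH(g)[h]-\tfrac12D^2H(g)[h,h]\big|\le C\alpha^3 .
\end{equation}
If $\alpha\le1/4$ then $\osc(g+sh)\ge\osc(g)/2$ for $s\in[0,1]$, and we use Taylor's
formula with (\ref{L1}). If $\alpha>1/4$, the left hand side is at most
$2+\alpha+\alpha^2/2\le C\alpha^3$.

\textbf{Step 2.} We fix $t$ and $i$, and we freeze all the variables except $\xi_i$.
Let $f_\zeta$ be the function $f$ obtained when $\xi_i=\zeta$. Since $F$ is affine
in $x_i$,
\[
f_\zeta=f_0+h_\zeta,\qquad h_\zeta(\omega)=\cos a\;\zeta(u)\,\partial_iF(y(\omega)).
\]
Neither $\partial_iF(y(\omega))$ nor $J_i$ depends on $\zeta$, and
$\zeta\mapsto h_\zeta\in\T$ is linear. If $\zeta$ has law $\mu_i$ or $\gamma_i$ then
$\E|\zeta(u)|^3\le2M_3$ for each $u$. So (\ref{S3}) gives
\begin{equation}\label{L3}
\int\|h_\zeta\|^3(\mu_i+\gamma_i)(d\zeta)\le C_0M_3J_i .
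\end{equation}
Hence the set $\mathcal B$ of the points $b$ such that $\|h_b\|^3\le2C_0M_3J_i$ has
probability at least $1/2$ under $(1-t)\mu_i+t\gamma_i$.

Let $b\in\mathcal B$ with $\osc(f_b)>0$. We use (\ref{L2}) with $g=f_b$ and
$h=h_\zeta-h_b$. The Taylor polynomial has degree at most two in $\zeta$, so its
integral against $\gamma_i-\mu_i$ is zero. By (\ref{L3}),
\[
\Delta_i:=\int H(f_\zeta)(\gamma_i-\mu_i)(d\zeta)\qquad\mbox{satisfies}\qquad
|\Delta_i|\le CM_3B^3\frac{J_i}{\osc(f_b)^3}.
\]
The left hand side does not depend on $b$. We integrate over $b\in\mathcal B$ with
respect to $(1-t)\mu_i+t\gamma_i$, and then over the frozen variables. This gives
$\E_t|\Delta_i|\le CM_3B^3\,\E_t(J_i/\osc(f)^3)$.

\textbf{Step 3.} The function $t\mapsto\E_tH(f)$ is a polynomial, with derivative
$\sum_i\E_t\Delta_i$. We conclude by Lemma \ref{key}. $\square$

\section{Regularization and non degeneracy}\label{sR}

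The next lemma bounds the oscillation from above. It is needed only under the
Gaussian law $\P_1$.

\begin{lemma}\label{nd}
There is a constant $C_1$ such that, for every $K>0$,
\begin{align}
\P_1\big(\osc(f)\ge|f(0)|\big)&\le CN^{2k+8}r,\label{R1}\\
\P_1\big(\osc(f)\ge C_1rK|\nabla F(y(0))|\big)&\le CN^{2k+6}\big(N^2r+\P(|G|>K)\big).\label{R2}
\end{align}
\end{lemma}

\textbf{Proof.} Let $\ell$ be a nonnegative function of $y(0)$. If $\osc(f)\ge\ell$
then, by Lemma \ref{Nik}, $|f-f(0)|\ge\ell/2$ on a set of measure at least
$C^{-1}N^{-(2k+6)}$. By Fubini's theorem,
\begin{equation}\label{R3}
\P_1(\osc(f)\ge\ell)\le CN^{2k+6}\sup_{\omega\in\Pi}\P_1(|f(\omega)-f(0)|\ge\ell/2).
\end{equation}
We fix $\omega$. The pairs $(y_i(0),y_i(\omega))$ are independent and Gaussian, with
unit variances and correlation $\cos a\,(1-v+ve_0(u))\ge1-(k+1)r^2/2$. We write this
correlation as $\cos\alpha$, with $0\le\alpha\le\alpha_0=Cr$. Then
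$(y(0),f(0),f(\omega))$ has the law of $(\Zb,P(0),P(\alpha))$, where
\[
P(s)=F(\cos s\,\Zb+\sin s\,\Zb').
\]
The law of this trigonometric polynomial is translation invariant, and $P(0)$ and
$P'(0)$ are almost surely non zero. We apply Lemma \ref{logder} to $P$ and to $P'$.
Outside an event of probability $CN^2r$ we get
\[
|P(\alpha)-P(0)|\le|P(0)|/3\qquad\mbox{and}\qquad|P(\alpha)-P(0)|\le2\alpha_0|P'(0)|.
\]
The first inequality and (\ref{R3}) with $\ell=|f(0)|$ give (\ref{R1}). Given $\Zb$,
the variable $P'(0)$ has the law of $|\nabla F(\Zb)|\,G$. So the second inequality
and (\ref{R3}) with $\ell=5\alpha_0K|\nabla F(y(0))|$ give (\ref{R2}). $\square$

\medskip

We now suppose that $k\ge1$. For $g\in\T$ and a Borel function $\phi$ with
$|\phi|\le1$ we define
\begin{equation}\label{R4}
s(g)=r|\nabla_ug(0)|,\qquad\Phi(g)=\E\,\phi\big(g(0)+s(g)G\big).
\end{equation}
So $\phi$ is regularized at a scale which depends on the point. The cost of this
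operation involves no non degeneracy condition.

\begin{lemma}\label{reg}
For every $t\in[0,1]$ one has $|\E_t\Phi(f)-\E\phi(F(Z^t))|\le CN^2r$.
\end{lemma}

\textbf{Proof.} If $W$ is an independent standard Gaussian vector of $\R^k$, then
$\Phi(f)$ is the mean of $\phi(f(0)+r\<W,\nabla_uf(0)\>)$ with respect to $W$. We
fix $W\ne0$, we consider the unit vector $e'=(0,W/|W|)$ of $\R^{k+1}$ and we set
\[
P(s)=F\big((U_i+\<A_i,\cos s\,e(0)+\sin s\,e'\>)_i\big).
\]
Then $P(0)=f(0)$ and $|W|P'(0)=\<W,\nabla_uf(0)\>$. By the rotation invariance of
the $A_i$, the law of $P$ is translation invariant. Hence, by Lemma \ref{shift},
\[
\big|\E_t\big(\phi(P(0)+r|W|P'(0))-\phi(P(0))\big)\big|
=\Big|\E_t\int_0^{2\pi}\big(\phi(P+r|W|P')-\phi(P)\big)\frac{ds}{2\pi}\Big|\le CN^2r|W|.
\]
We finally integrate with respect to $W$. $\square$

\section{Convergence in Kolmogorov and total variation distances}\label{sM}

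\subsection{Error estimates}

We fix a smooth function $\psi:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$
on $[1,\infty)$. We will use the following elementary fact: if $q$ is a Euclidean
seminorm and $q(g)>0$, then
\begin{equation}\label{M0}
|D^jq(g)[h,\dots,h]|\le Cq(g)\big(q(h)/q(g)\big)^j,\qquad j=1,2,3.
\end{equation}

\begin{theorem}\label{Kol}
There are universal constants $C,c_0>0$ such that, for every $r\in(0,1/2]$ and with
$\sigma=c_0rN^{-2}$,
\begin{equation}\label{M1}
\dK(F(Z),F(\Zb))\le C\big(N^8r+M_3N^{24}r^{-3}\Lambda_\sigma\big).
\end{equation}
In particular $\dK(F(Z),F(\Zb))\le CN^{12}(M_3\Lambda)^{1/4}$.
\end{theorem}

\textbf{Proof.} We take $k=0$. Adding a constant to $F$ does not change $L$, so it
is enough to compare $\P_0(f(0)>0)$ and $\P_1(f(0)>0)$. On $\{\osc>0\}$ we set
\[
H_-(g)=\psi\Big(\frac{g(0)}{\osc(g)}\Big),\qquad H_+(g)=\psi\Big(1+\frac{g(0)}{\osc(g)}\Big),
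\]
and we put $H_\pm=0$ elsewhere. Where $\osc>0$ one has
\[
H_-(g)\le1_{\{g(0)>0\}}\le H_+(g),\qquad H_+(g)-H_-(g)\le1_{\{|g(0)|\le\osc(g)\}}.
\]
The derivatives of $H_\pm$ vanish unless $|g(0)|\le\osc(g)$. So (\ref{M0}) shows
that $H_\pm$ are $B$-regular with a universal $B$. By Theorem \ref{smooth} and
(\ref{R1}),
\[
\P_0(f(0)>0)\le\E_0H_+(f)\le\P_1(f(0)>0)+CN^8r+CM_3N^{24}r^{-3}\Lambda_\sigma .
\]
The lower bound is obtained in the same way with $H_-$. For the last assertion we
take $r=N^4(M_3\Lambda)^{1/4}$; if this exceeds $1/2$ there is nothing to prove.
$\square$

\medskip

We come to the main result.

\begin{theorem}\label{TV}
Suppose that (\ref{I3}) holds and let $k\ge1$ be an integer. There are constants
$C,c_0>0$, depending only on $k,\rho,\varepsilon$, such that for every
$r\in(0,1/2]$ and with $\sigma=c_0rN^{-2}$,
\begin{equation}\label{M2}
\dTV(F(Z),F(\Zb))\le C\big(N^{2k+8}r+M_3N^{5k+30}r^{-3-6/k}\Lambda_\sigma\big).
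\end{equation}
In particular $\dTV(F(Z),F(\Zb))\le CN^{5k+30}(M_3\Lambda)^{k/(4k+6)}$.
\end{theorem}

\textbf{Proof.} Let $|\phi|\le1$, let $s$ and $\Phi$ be as in (\ref{R4}) and let
$\eta=r^{2/k}$. On $\{\osc>0\}$ we set
\[
H_0(g)=\psi\Big(\frac{s(g)}{\eta\,\osc(g)}-1\Big),\qquad H(g)=H_0(g)\Phi(g),
\]
and we put $H_0=H=0$ elsewhere.

\textbf{Step 1: regularity.} Both functions vanish on the open set
$\{s<\eta\,\osc\}$. Suppose that $s(g)\ge\eta\,\osc(g)>0$ and put
$\alpha=N^2\|h\|/(\eta\,\osc(g))$. By (\ref{S4}),
\[
|h(0)|+s(h)\le C\alpha\,s(g),\qquad\osc(h)\le C\alpha\,\osc(g).
\]
By (\ref{M0}), the derivatives of order $j\le3$ of $\log s$ and of $\log\osc$ in the
direction $h$ are at most $C\alpha^j$. Now $H_0$ is a function of
$\log s-\log\osc$ with bounded derivatives. Moreover $(x,s)\mapsto\E\phi(x+sG)$ is
smooth for $s>0$, and its partial derivatives of order $j$ are bounded by $Cs^{-j}$,
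as one sees by differentiating the Gaussian density. By the chain rule, $H_0$ and
$H$ are $B$-regular with $B=CN^2/\eta$. So Theorem \ref{smooth} gives
\begin{equation}\label{M3}
|\E_0H(f)-\E_1H(f)|+|\E_0H_0(f)-\E_1H_0(f)|\le\mathcal E:=CM_3N^{5k+30}r^{-3-6/k}\Lambda_\sigma .
\end{equation}

\textbf{Step 2: the cut-off.} Under $\P_1$ the last $k$ coordinates of the $A_i$ are
independent Gaussian variables of variance $v$, independent of $y(0)$. Hence
$s(f)=r\sqrt v\,|\nabla F(y(0))|\,R_k$, where $R_k$ is distributed as the norm of a
standard Gaussian vector of $\R^k$. We use (\ref{R2}) with $K=r^{-1/k}$. Since
$\P(|G|>K)\le Cr$ and $\P(R_k\le x)\le Cx^k$, we obtain
\[
\E_1(1-H_0(f))\le\P_1\big(s(f)\le2\eta\,\osc(f)\big)
\le CN^{2k+8}r+\P\big(\sqrt v\,R_k\le2C_1\eta K\big)\le CN^{2k+8}r .
\]
By (\ref{M3}) it follows that $\E_0(1-H_0(f))\le CN^{2k+8}r+\mathcal E$.

\textbf{Step 3: conclusion.} Since $|\Phi-H|\le1-H_0$, the first two steps give
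\[
|\E_0\Phi(f)-\E_1\Phi(f)|\le CN^{2k+8}r+2\mathcal E .
\]
Lemma \ref{reg}, used with $t=0$ and $t=1$, yields (\ref{M2}). For the last
assertion we take $r=(M_3\Lambda)^{k/(4k+6)}$, the case $r>1/2$ being trivial.
$\square$

\begin{remark}\label{low}\rm
Suppose that $N$ and $M_3$ are fixed, that $F(Z)$ has variance one and that
$\tau\to0$. Then $\Lambda\to0$. Indeed, let $x=Z^{t,a}$. Hypercontractivity
\cite{MOO} gives $\E\sum_i|\partial_iF(x)|^3\le C\sqrt\tau$, where $C$ now depends
on $N$ and $M_3$. If $V$ is an independent standard Gaussian vector, then
$\<\nabla F(x),V\>$ is multilinear in $(x,V)$, with variance at least $1$ and
influences at most $N\tau$. By (\ref{I2}) and the Carbery--Wright inequality,
\[
\P(|\nabla F(x)|\le\delta)\le2\P(|\<\nabla F(x),V\>|\le\delta)\le C\delta^{1/N}+o(1),
\]
uniformly in $t$ and $a$. So $\limsup\Lambda\le C\delta^{1/N}$ for every $\delta>0$.
\end{remark}

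\begin{remark}\rm
Theorem \ref{Kol} remains true if the $Z_i$ are independent centred vectors of any
dimension with identity covariance and $F$ is affine in each of them. Then
$\partial_iF$ is the gradient in the $i$th block, and $M_3$ is a bound for
$\E|\<Z_i,e\>|^3$ over the unit vectors $e$. The proof is unchanged, the product in
the definition of $h_\zeta$ being read as an inner product.
\end{remark}

In the three applications below we assume (\ref{I3}) and we take $k=6$, so that the
exponent in Theorem \ref{TV} is $1/5$ and $C$ depends only on $\rho,\varepsilon$.

\subsection{Series in normalized sums}

We suppose that the variables carry two indices and we set $X_j=\sum_ia_{ji}Z_{ji}$,
$j=1,\dots,d$, with $\sum_ia_{ji}^2=1$. Let $\ell=\max_j\sum_i|a_{ji}|^3$. For sums
of $m$ terms with equal weights, $\ell=m^{-1/2}$.

\begin{corollary}
Let $\overline X$ be a standard Gaussian vector of $\R^d$. For every $d$ and every
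multilinear polynomial $Q$ of degree at most $N$ on $\R^d$,
\[
\dTV(Q(X),Q(\overline X))\le CN^{60}(M_3\ell)^{1/5}.
\]
Without (\ref{I3}), the Kolmogorov distance is at most $CN^{12}(M_3\ell)^{1/4}$.
\end{corollary}

\textbf{Proof.} We may suppose that $Q$ is not constant. The polynomial $F(Z)=Q(X)$
is multilinear in $Z$ and $\partial_{ji}F=a_{ji}\partial_jQ$. Hence
$|\nabla F|=|\nabla Q|$ and $\sum_{j,i}|\partial_{ji}F|^3\le\ell|\nabla Q|^3$. So
$\Lambda\le\ell$. $\square$

\medskip

Nothing is assumed here on the coefficients of $Q$, and the number $d$ of sums is
arbitrary. So the laws of $X$ and $\overline X$ themselves may be almost mutually
singular.

\subsection{Symmetric series}

We now arrange the variables in a $q\times n$ matrix with columns
$x_1,\dots,x_n\in\R^q$. All the $qn$ entries are independent.

\begin{corollary}
Suppose that $F$ has degree at most $N$, is affine in each column and is invariant
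under the permutations of the columns. Then
\[
\dTV(F(Z),F(\Zb))\le CM_3^2\sqrt q\,N^{64}n^{-1/120}.
\]
\end{corollary}

For $q=1$ this covers all the linear combinations of the elementary symmetric
polynomials of degree at most $N$, with coefficients which may depend on $n$ in any
way. For $N=q$ it covers the permanent of a $q\times n$ matrix.

\medskip

\textbf{Proof.} \textbf{Step 1.} Let $x=Z^{t,a}$ with $a\ge\sigma$. We check the
following form of Kane's relative anti-concentration inequality:
\begin{equation}\label{M4}
\P\big(|\nabla^2F(x)|>K|\nabla F(x)|\big)\le\frac{CN^2}{K\sigma},\qquad K>0.
\end{equation}
We take two further independent standard Gaussian vectors $V,V'$ and we set
\[
P(s)=\big\<V,\nabla F\big(\cos a\,Z^t+\sin a\,(\cos s\,\Zb'+\sin s\,V')\big)\big\>.
\]
The law of $P$ is translation invariant, so Lemma \ref{logder} gives
$\P(|P'(0)|>K'|P(0)|)\le CN^2/K'$ for every $K'>0$. We have
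$P(0)=\<V,\nabla F(x)\>$ and $P'(0)=\sin a\,\<V,\nabla^2F(x)V'\>$. Given $x$, the
Paley--Zygmund inequality shows that $|P'(0)|\ge\frac12\sin a\,|\nabla^2F(x)|$ with
probability at least $1/16$. Also $|P(0)|\le10|\nabla F(x)|$ with probability at
least $99/100$. So, on the event in (\ref{M4}), one has
$|P'(0)|>K\sin a\,|P(0)|/20$ with conditional probability at least $1/20$. This
proves (\ref{M4}).

\textbf{Step 2.} Let $\nabla_jF\in\R^q$ be the gradient in the $j$th column. For
$j\ne l$ the symmetry gives $F=b_0+\<b_1,x_j+x_l\>+\<x_j,\Gamma_{jl}x_l\>$, where
$b_0,b_1,\Gamma_{jl}$ depend only on the other columns and $\Gamma_{jl}$ is a
symmetric block of $\nabla^2F$. Hence $\nabla_jF-\nabla_lF=\Gamma_{jl}(x_l-x_j)$.
Averaging over $l$ and using the Cauchy--Schwarz inequality and (\ref{N1}), we get
\[
L\le\max_j\frac{|\nabla_jF|}{|\nabla F|}\le\frac1{\sqrt n}\Big(1+2\max_j|x_j|\,\frac{|\nabla^2F|}{|\nabla F|}\Big).
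\]
By Markov's inequality $\P(\max_j|x_j|>\sqrt q\,n^{2/5})\le CM_3n^{-1/5}$. With
$K=n^{1/20}$ in (\ref{M4}) we obtain
\[
\Lambda_\sigma\le C(\sqrt q+M_3+N^2/\sigma)n^{-1/20}\le CM_3\sqrt q\,N^4r^{-1}n^{-1/20}.
\]
We conclude by (\ref{M2}) with $r=\frac12n^{-1/120}$. $\square$

\subsection{Gaussian limit}

For light-tailed noises, a moment comparison bounds $\Lambda$ by a purely Gaussian
quantity. This gives the universality theorem of \cite{NPR}, in the total variation
form of \cite{BC1}, with a constant which is polynomial in the order.

\begin{corollary}\label{fourth}
Suppose that $\E Z_i^3=0$ and $\E Z_i^4\le3$ for every $i$. Let $F$ be homogeneous
of degree $N\ge2$ with $\E F(Z)^2=1$, and let $\kappa=\E F(\Zb)^4-3$. Then
\[
\dTV(F(Z),G)\le CN^{60}\kappa^{1/10}.
\]
\end{corollary}

\textbf{Proof.} We may suppose that $\kappa\le1$. We use the following known facts.
By \cite[Section 5.2]{NP},
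\[
\mathrm{Var}\,|\nabla F(\Zb)|^2\le N^2\kappa/3,\qquad\dTV(F(\Zb),G)\le C\sqrt\kappa,
\]
and every multiple Wiener integral $I$ satisfies $\E I^4\ge3(\E I^2)^2$. The squares
of two multiple integrals have nonnegative covariance \cite{NR}. Since the
$\partial_iF(\Zb)$ are multiple integrals, it follows that
\[
\sum_i\E(\partial_iF(\Zb))^4\le\tfrac32\mathrm{Var}\,|\nabla F(\Zb)|^2\le N^2\kappa/2 .
\]
The functions $|\nabla F|^4$ and $(\partial_iF)^4$ have degree at most four in each
variable, and the coefficient of the fourth power is nonnegative. The coordinates of
$Z^{t,a}$ have the same first three moments as $G$, and their fourth moment is at
most $3$. Replacing them one at a time, we see that the expectations of these
functions are not larger under $Z^{t,a}$ than under $\Zb$. Moreover
$\E|\nabla F|^2=N$ under both laws. By Chebyshev's inequality and (\ref{N1}),
\[
\E L(Z^{t,a})\le\P\big(|\nabla F(Z^{t,a})|^2<N/2\big)+\frac2N\Big(\frac{N^2\kappa}2\Big)^{1/2}\le\frac{4\kappa}3+\sqrt{2\kappa}.
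\]
We conclude by Theorem \ref{TV}. $\square$

\section{Optimality}\label{sO}

\subsection{The exponent and the degree}

\begin{theorem}\label{opt}
Let the $Z_i$ be uniform on $[-\sqrt3,\sqrt3]$. There is a universal constant
$c_*>0$ such that, for every $N\ge9$, one can find multilinear polynomials $F$ of
degree at most $N$ with $\Lambda$ arbitrarily small and
\[
\dTV(F(Z),F(\Zb))\ge\dK(F(Z),F(\Zb))\ge c_*(N^3\Lambda)^{1/4}.
\]
\end{theorem}

\textbf{Proof.} Let $l=\lfloor N/3\rfloor-2$ and let $T_l$ be the Chebyshev
polynomial of degree $l$. For a standard Gaussian vector $S=(S_0,\dots,S_4)$ and
$\eta>0$ we set
\[
W=1+S_1^2+\dots+S_4^2,\qquad T=T_l(S_0)W,\qquad Q(S)=T^3+\eta^2T .
\]
The degree of $Q$ is $3l+6\le N$. We will use two properties of $T_l$. If
$|y|\le1/2$, the equation $T_l(x)=y$ has $l$ roots, all in $(-1,1)$, at which
$|T_l'(x)|=l\sqrt{1-y^2}/\sqrt{1-x^2}\ge l/2$. Consequently $T_l(S_0)$ has a
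continuous density on $[-1/2,1/2]$, bounded by a universal constant. At $0$ this
density is bounded below by a universal positive constant, because
$\sum_{j=1}^l\sin\frac{(2j-1)\pi}{2l}\ge2l/\pi$.

\textbf{Step 1: a multilinear approximation.} We expand $Q$ in products of Hermite
polynomials $H_m(S_j)$. We replace each $H_m(S_j)$ by $m!\,n^{-m/2}E_m(x^{(j)})$,
where $x^{(0)},\dots,x^{(4)}$ are disjoint blocks of $n$ variables and $E_m$ is the
elementary symmetric polynomial of degree $m$. We call $Q_n$ the resulting
polynomial and we set $F_n=Q_n+\eta^3x_*$, with one more variable $x_*$.

Consider any sequence of laws of the form $Z^{t_n,a_n}$; their moments are uniformly
bounded. By Newton's identities, the central limit theorem and the law of large
numbers, the variables $m!\,n^{-m/2}E_m(x^{(j)})$ converge jointly in law to
$H_m(S_j)$. Moreover $H_m'=mH_{m-1}$ and
$\partial_iE_m=E_{m-1}-x_i\partial_iE_{m-1}$. So, for $i$ in the $j$th block,
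$\sqrt n\,\partial_iQ_n$ is bounded in $L^3$ and differs by $O(n^{-1/2})$ in $L^2$
from $(\partial_jQ)_n$, the polynomial constructed in the same way from
$\partial_jQ$. It follows that $Q_n\to Q(S)$ and $|\nabla Q_n|\to|\nabla Q(S)|$ in
law, and that $\E\sum_i|\partial_iQ_n|^3\to0$. Therefore
\begin{align}
\limsup_n\Lambda(F_n)&\le\E\frac{\eta^9}{(3T^2+\eta^2)^3|\nabla T|^3},\label{O1}\\
\liminf_n\dK(F_n(Z),F_n(\Zb))&\ge\dK\big(Q(S)+\eta^3Z_1,\,Q(S)+\eta^3G\big),\label{O2}
\end{align}
where $S$, $Z_1$ and $G$ are independent.

\textbf{Step 2: estimate of $\Lambda$.} On $\{|T_l(S_0)|\le1/2\}$ we use
$|\nabla T|\ge l/2$ and $|T|\ge|T_l(S_0)|$. On the complement we use $|T|\ge1/2$ and
$|\nabla T|\ge|(S_1,\dots,S_4)|$. So the right hand side of (\ref{O1}) is at most
\[
\frac{C\eta^9}{l^3}\int_\R\frac{dy}{(3y^2+\eta^2)^3}+C\eta^9\le C\Big(\frac{\eta^4}{l^3}+\eta^9\Big).
\]

\textbf{Step 3: estimate of the distance.} Let $h$ be the inverse function of
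$y\mapsto y^3+y$. As $b\to+\infty$, $h^{(j)}(b)$ is equivalent to a non zero
multiple of $b^{1/3-j}$. By Taylor's formula,
\[
D(b):=\E h(b-Z_1)-\E h(b-G)=\frac{\E Z_1^4-3}{24}\,h^{(4)}(b)+O(b^{1/3-5}).
\]
Since $\E Z_1^4=9/5$, we may fix a universal $b$ with $D(b)\ne0$. Now
$Q(S)+\eta^3x\le\eta^3b$ if and only if $T_l(S_0)\le\eta\,h(b-x)/W$. Let $\Psi$ be
the distribution function of $T_l(S_0)$; it satisfies $|\Psi(y)-\Psi(0)|\le C|y|$.
By dominated convergence, as $\eta\to0$,
\[
\P(Q(S)+\eta^3Z_1\le\eta^3b)-\P(Q(S)+\eta^3G\le\eta^3b)=\eta\,\Psi'(0)\,\E(1/W)\,D(b)+o(\eta).
\]
So for $\eta$ small, and then $n$ large, the distance is at least $\eta/C$ while
$\Lambda(F_n)\le C\eta^4/N^3$. $\square$

\subsection{The interpolation is necessary}

\begin{proposition}\label{ends}
There are a law satisfying (\ref{I3}), with all moments finite, and multilinear
polynomials $F_N$ of degree $N$ such that, when the $Z_i$ have this law,
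\[
\E L(Z)+\E L(\Zb)\le C2^{-N/2}\qquad\mbox{and}\qquad\liminf_{N\to\infty}\dK(F_N(Z),F_N(\Zb))\ge\tfrac12 .
\]
\end{proposition}

\textbf{Proof.} Let $Z_i$ be equal to $0$ with probability $11/12$ and to a centred
Gaussian variable of variance $12$ otherwise. With $M=6^N$ we set
\[
F_N=\sum_{j=1}^M\prod_{i=1}^Nx_{ji}+\frac1M\sum_{j=1}^Mx_j' .
\]
Under $Z$, outside an event of probability $MN12^{1-N}=12N2^{-N}$, each product
contains two null factors. Then the first sum and its gradient vanish, and
$L=M^{-1/2}$. This gives the bound on $\E L(Z)$, and shows that $F_N(Z)\to0$ in
probability.

Under $\Zb$, $|\nabla F_N|^2$ is larger than a sum of $M$ independent variables with
mean $N$ and second moment at most $N^23^{N-1}$. So $|\nabla F_N|^2\ge MN/2$ outside
an event of probability $4\cdot3^{N-1}/M$. The sum of the fourth powers of the
partial derivatives has expectation $MN3^{N-1}+M^{-3}$. By (\ref{N1}),
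$\E L(\Zb)\le C(3^N/M)^{1/2}=C2^{-N/2}$. Finally $F_N(\Zb)/\sqrt M\to G$ in law by
Lyapunov's theorem, since $3^N/M\to0$. So $\P(|F_N|\le1)$ tends to $1$ under $Z$ and
to $0$ under $\Zb$. $\square$

\medskip

The first sum in $F_N$, divided by $\sqrt M$, is homogeneous with
$\kappa\le2^{-N}$. So Corollary \ref{fourth} is false without some restriction on
the noise.

\appendix

\section{Inequalities for trigonometric polynomials}\label{sA}

Let $P$ be a real trigonometric polynomial of degree at most $N$ and let $I$ be an
interval of length $|I|\le1$. Then
\begin{equation}\label{A1}
\sup_\R|P'|\le N\sup_\R|P|,\qquad\sup_I|P'|\le\frac{8N^2}{|I|}\sup_I|P|.
\end{equation}
The first inequality is Bernstein's. The second follows from Videnskii's inequality
\cite{V}, see also \cite[Section 5.1]{BE}: on $[-\vartheta,\vartheta]$ one has
$\sup|P'|\le2N^2\cot(\vartheta/2)\sup|P|$ provided that
$4N^2>1+3\tan^2(\vartheta/2)$.

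\begin{lemma}\label{logder}
Suppose that $P\not\equiv0$ and let $\alpha>0$. There is a subset $E$ of the circle,
which is a union of at most $2N$ open arcs of total length at most $CN^2\alpha$,
such that for $s\notin E$ and $|h|\le\alpha$,
\[
P(s+h)\ne0,\qquad|P'(s+h)|\le\frac{|P(s+h)|}{4\alpha},\qquad|P(s+h)-P(s)|\le\frac{|P(s)|}3 .
\]
If $P$ is random with a translation invariant law, then the probability that
$P\not\equiv0$ and that these properties fail at $s=0$ is at most $CN^2\alpha$.
\end{lemma}

\textbf{Proof.} Let $\delta=4\pi N\alpha$. We may suppose that $\delta\le\pi$, since
otherwise we cover the whole circle. Up to a constant factor,
$P(s)=\prod_j\sin\frac{s-\zeta_j}2$, with at most $2N$ complex numbers $\zeta_j$. So
$P'/P=\frac12\sum_j\cot\frac{s-\zeta_j}2$. Since $|\cot(x+iy)|\le1/|\sin x|$, we
have $|P'/P|\le\pi N/\delta=1/(4\alpha)$ at every point whose distance to the
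$\mathrm{Re}\,\zeta_j$, modulo $2\pi$, is at least $\delta$. We take for $E$ the open
$(\delta+\alpha)$-neighbourhood of the points $\mathrm{Re}\,\zeta_j$. The third
property follows from the second because $e^{1/4}<4/3$. The last assertion follows
from Fubini's theorem. $\square$

\begin{lemma}\label{shift}
For every $\alpha>0$ and every Borel function $\phi$ with $|\phi|\le1$,
\[
\Big|\int_0^{2\pi}\big(\phi(P+\alpha P')-\phi(P)\big)ds\Big|\le CN^2\alpha .
\]
\end{lemma}

\textbf{Proof.} We may suppose that $P$ is not constant. We may also suppose that
$\phi$ is of class $C^1$, because such functions suffice to compute the total
variation of a finite signed measure. Let $E$ be the set given by Lemma
\ref{logder} for $P'$. Its contribution to the integral is at most $CN^2\alpha$. Its
complement $E^c$ consists of at most $2N$ arcs, on which $P'\ne0$ and
$\alpha|P''|\le|P'|/4$.

For $0\le h\le\alpha$ we set $P_h=P+hP'$ and $R_h=P'/P_h'$. On $E^c$ the function
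$R_h$ is smooth and takes its values in $[4/5,4/3]$. The numerator of $R_h'$ is a
trigonometric polynomial of degree at most $2N$, so it vanishes identically or has
at most $4N$ zeros. Hence $\int_{E^c}|R_h'|ds\le CN$. We integrate by parts on each
arc and we obtain
\[
\Big|\frac d{dh}\int_{E^c}\phi(P_h)ds\Big|=\Big|\int_{E^c}(\phi\circ P_h)'R_h\,ds\Big|\le CN .
\]
It remains to integrate over $h\in[0,\alpha]$. $\square$

\end{document}
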